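\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\IP}{\mathrm{IP}}
\newcommand{\RW}{\mathrm{RW}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The interchange process in a box, one square at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short, elementary proof that the interchange process and the
symmetric exclusion process on $\{0,\dots,L\}^d$ have spectral gap
$2-2\cos(\pi/(L+1))$, for all $d$ and $L$. In particular the gap is
asymptotic to $\pi^2/L^2$, a theorem of Morris and of Starr and Conomos.
We square the generator and observe that the cross terms belonging to a
unit square have a nonnegative sum. What remains is one-dimensional.
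Neither an induction nor the octopus inequality is needed.
\end{abstract}

\section{Introduction}
\subsection{Aldous's conjecture}
Let $G$ be a connected graph on $n$ vertices, occupied by particles
$1,\dots,n$, one per vertex. In the \emph{interchange process} every edge
has its own Poisson clock of rate $1$, and when a clock rings the two
particles on that edge trade places. Each particle, seen alone, is a
continuous-time random walk on $G$. The spectral gaps of the two chains
therefore satisfy $\lambda_{\IP}(G)\le\lambda_{\RW}(G)$, and Aldous
conjectured that they are always equal.

Equality was first known in special cases, among them complete graphs
\cite{ds}, paths \cite{bacher} and trees \cite{hj}. For the box
$B_L=\{0,\dots,L\}^d$ with nearest-neighbor edges, Morris \cite{morris}
and, independently, Starr and Conomos \cite{sc} proved that
\begin{equation}\label{asymp}
\lambda_{\IP}(B_L)\sim\lambda_{\RW}(B_L)\sim\pi^2/L^2
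\qquad\mbox{as } L\to\infty .
\end{equation}
Both proofs use the vertex-by-vertex induction of Handjani and Jungreis
\cite{hj}, together with a boundary estimate for the random walk on a
partly built box. The full conjecture was then proved by Caputo, Liggett
and Richthammer \cite{clr}, who combined the induction with electrical
network reduction and their octopus inequality. Further proofs of that
inequality, based on representations of the symmetric group, were given
by Cesi \cite{cesi} and Zhu \cite{zhu}.

\subsection{Results}
We prove directly that for all $d,L\ge1$,
\[
\lambda_{\IP}(B_L)=\lambda_{\RW}(B_L)=2-2\cos\frac{\pi}{L+1},
\]
which implies (\ref{asymp}). The formula is a special case of \cite{clr};
the contribution of this note is the proof. It consists of a calculation
on three vertices, a calculation on four vertices, and a summation. There
are no intermediate graphs or error terms, and no result from the
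literature is assumed. The argument uses the product structure of the box
and does not give Aldous's conjecture for general graphs.

\begin{remark}
Bounding a gap by squaring the generator and grouping the terms locally
is an established method; see Knabe \cite{knabe} and Boudou, Caputo, Dai
Pra and Posta \cite{bcdp}. The closest precedent is Caputo \cite{caputo},
who works on the complete graph and groups the terms by triangles or by
$4$-cliques. Part (i) of Proposition \ref{pairs} appears there. Part
(ii), and the way we use it along a line, is a version of the argument by
angles between subspaces with which Kassabov \cite{kassabov} treats
finite Coxeter groups, and hence the case $d=1$. The step that appears to
be new is the grouping by unit squares, which passes from one dimension
to $d$ dimensions with no loss.
\end{remark}

\noindent\textbf{Connection to simple exclusion.}
For $1\le m<n$, the set of vertices occupied by particles $1,\dots,m$
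evolves as the \emph{symmetric exclusion process} with $m$ particles. The
case $m=1$ is the random walk. Comparison arguments of Quastel \cite{q}
and of Diaconis and Saloff-Coste \cite{dsc} give a lower bound of order
$1/(dL^2)$ for its gap in $B_L$. The proof below gives the exact value
for every $m$.

\section{Background}
Let $Q$ be the symmetric rate matrix of an irreducible Markov chain on a
finite set $W$, and put $H=-Q$. For real functions on $W$ write
$\ip{f}{g}=\sum_{\sigma\in W}f(\sigma)g(\sigma)$ and
$\|f\|^2=\ip{f}{f}$. The spectral gap is the smallest positive eigenvalue
of $H$. It is at least $\gamma$ provided that
\begin{equation}\label{criterion}
\|Hf\|^2\ge\gamma\,\ip{f}{Hf}\qquad\mbox{for all } f,
\end{equation}
since for an eigenfunction with eigenvalue $\lambda$ this says
$\lambda^2\ge\gamma\lambda$.

For the interchange process, $W$ is the set of bijections $\sigma$ from
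particles to vertices. A permutation $p$ of the vertices acts on
functions as the orthogonal operator
$(pf)(\sigma)=f(p^{-1}\circ\sigma)$. We identify each edge $s$ with the
transposition of its endpoints and set $D_s=1-s$. Then $D_s$ is
self-adjoint, $D_s^2=2D_s$, and
\begin{equation}\label{form}
H=\sum_s D_s,\qquad \ip{f}{Hf}=\frac12\sum_s\|D_sf\|^2,
\end{equation}
where the sums run over the edges.

\section{Main result}
Expanding $\|Hf\|^2$ produces a cross term $2\ip{D_sf}{D_tf}$ for each
pair of distinct edges. We begin by bounding a single such term.

\begin{proposition}\label{pairs}
Let $s$ and $t$ be distinct edges and let $f:W\to\mathbb R$.
\begin{enumerate}
\item[\rm(i)] If $s$ and $t$ are disjoint, then $\ip{D_sf}{D_tf}\ge0$.
\item[\rm(ii)] If $s$ and $t$ share an endpoint, then
$2\ip{D_sf}{D_tf}\ge-\|D_sf\|\,\|D_tf\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Here $D_s$ and $D_t$ commute, so $4\ip{D_sf}{D_tf}=\|D_sD_tf\|^2$.

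(ii) Let $r=sts=tst$ be the third transposition of the three vertices
involved, and let
\[
Z=1-s-t-r+st+ts
\]
be the signed sum of all six permutations of these vertices. It is
self-adjoint and $Z^2=6Z$, so $\ip{f}{Zf}\ge0$. From $sr=rt=ts$ and
$srt=r$ we get $D_srD_t=2r-2ts$, and therefore $2D_sD_t=2Z+D_srD_t$.
Since $r$ preserves norms, Cauchy--Schwarz gives
\[
2\ip{D_sf}{D_tf}\ge\ip{D_sf}{rD_tf}\ge-\|D_sf\|\,\|D_tf\|.\qedhere
\]
\end{proof}

Applying (ii) to every pair of adjacent edges in the box would lose too
much. The next lemma shows that in a square, the two pairs of opposite
sides make up for the four pairs of adjacent sides.

\begin{lemma}\label{square}
Let $C$ be the set of edges of a $4$-cycle. For every $f:W\to\mathbb R$,
\[
\sum_{\{a,b\}\subset C}\ip{D_af}{D_bf}\ge0,
\]
where the sum is over the six unordered pairs of distinct edges.
\end{lemma}

\begin{proof}
Name the edges $s=(12)$, $t=(23)$, $s'=(34)$, $t'=(41)$. The sum is
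$\ip{f}{Kf}$, where $K=\frac12\sum_{a\ne b}D_aD_b$, with $(a,b)$ running
over ordered pairs from $C$. Explicitly,
\begin{equation}\label{six}
\ip{f}{Kf}=\ip{D_sf}{D_{s'}f}+\ip{D_tf}{D_{t'}f}
+\ip{(D_s+D_{s'})f}{(D_t+D_{t'})f}.
\end{equation}
The permutations $ss'=(12)(34)$ and $tt'=(23)(41)$ are commuting
involutions, so the space of functions is the orthogonal sum of their
joint eigenspaces. They are also symmetries of the cycle, so conjugation
by either one permutes $C$ and fixes $K$. Hence $K$ preserves each joint
eigenspace, and we may assume that $f$ lies in one of them. This means
that $s'f=\pm sf$ and $t'f=\pm tf$.

\medskip\noindent
\textbf{Case 1:} At least one sign is negative. By symmetry we may take
$s'f=-sf$. Then $(D_s+D_{s'})f=2f$, so the last term of (\ref{six})
equals $\|D_tf\|^2+\|D_{t'}f\|^2$. The other two terms are nonnegative by
Proposition \ref{pairs}(i).

\medskip\noindent
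\textbf{Case 2:} Both signs are positive. Then $D_{s'}f=D_sf$ and
$D_{t'}f=D_tf$, so by Proposition \ref{pairs}(ii),
\[
\ip{f}{Kf}=\|D_sf\|^2+\|D_tf\|^2+4\ip{D_sf}{D_tf}
\ge\bigl(\|D_sf\|-\|D_tf\|\bigr)^2\ge0.\qedhere
\]
\end{proof}

It remains to add up these inequalities over the box.

\begin{theorem}\label{main}
Let $d,L\ge1$, and put $\theta=\pi/(L+1)$ and $\gamma_L=2-2\cos\theta$.
The interchange process on $B_L=\{0,\dots,L\}^d$ has spectral gap
$\gamma_L$. So do the random walk and the exclusion process with $m$
particles, for every $1\le m<(L+1)^d$. In particular, all these gaps are
asymptotic to $\pi^2/L^2$ as $L\to\infty$.
\end{theorem}

\begin{proof}
For the lower bound, fix $f:W\to\mathbb R$ and expand
\[
\|Hf\|^2=\sum_s\|D_sf\|^2+2\sum_{\{s,t\}}\ip{D_sf}{D_tf}.
\]
By a \emph{line} we mean a path of $L$ edges crossing $B_L$ parallel to
an axis. Every edge lies on exactly one line. Two perpendicular edges
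with a common endpoint span a unit square contained in $B_L$. Hence each
pair $\{s,t\}$ of distinct edges is of exactly one of three kinds:
\begin{enumerate}
\item[(a)] two sides, adjacent or opposite, of a unit square in $B_L$;
\item[(b)] two disjoint edges that are not sides of a common unit square;
\item[(c)] two consecutive edges of a line.
\end{enumerate}
A pair of kind (a) determines its square. These pairs therefore fall into
groups of six, one group per square, and each group has a nonnegative sum
by Lemma \ref{square}. Pairs of kind (b) give nonnegative terms by
Proposition \ref{pairs}(i). Discard both kinds, and apply Proposition
\ref{pairs}(ii) to kind (c). Writing $a_{\ell,i}=\|D_sf\|$ when $s$ is
the $i$th edge of the line $\ell$, we obtain
\begin{equation}\label{lines}
\|Hf\|^2\ge\sum_\ell\Bigl(\,\sum_{i=1}^{L}a_{\ell,i}^2
-\sum_{i=1}^{L-1}a_{\ell,i}\,a_{\ell,i+1}\Bigr).
\end{equation}

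Each line is handled by a classical inequality. The numbers
$w_i=\sin i\theta$ are positive for $1\le i\le L$, vanish at $i=0$ and
$i=L+1$, and satisfy $w_{i-1}+w_{i+1}=2w_i\cos\theta$. So for any real
$a_1,\dots,a_L$,
\[
\sum_{i=1}^{L-1}a_ia_{i+1}
\le\frac12\sum_{i=1}^{L-1}
\Bigl(\frac{w_{i+1}}{w_i}\,a_i^2+\frac{w_i}{w_{i+1}}\,a_{i+1}^2\Bigr)
=\cos\theta\sum_{i=1}^{L}a_i^2 .
\]
Inserting this in (\ref{lines}) and using (\ref{form}), we find
\[
\|Hf\|^2\ge(1-\cos\theta)\sum_s\|D_sf\|^2=\gamma_L\ip{f}{Hf}.
\]
By (\ref{criterion}), $\lambda_{\IP}(B_L)\ge\gamma_L$. An eigenfunction
of the exclusion process, composed with the map
$\sigma\mapsto\{\sigma(1),\dots,\sigma(m)\}$, is an eigenfunction of the
interchange process with the same eigenvalue. Thus the exclusion process,
and with it the random walk, also has gap at least $\gamma_L$.

For the upper bound, let $\varphi(x)=\cos\bigl((x_1+\frac12)\theta\bigr)$.
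This expression has equal values at $x_1=-1$ and $x_1=0$, and at $x_1=L$
and $x_1=L+1$. Hence the identity
$\sum_{y\sim x}(\varphi(x)-\varphi(y))=\gamma_L\varphi(x)$, with the sum
over neighbors in $B_L$, holds on the boundary as well as in the
interior. It follows that $f(\sigma)=\sum_{i=1}^m\varphi(\sigma(i))$
satisfies $Hf=\gamma_Lf$. This function is nonzero, because $\varphi$ is
not constant and $1\le m<(L+1)^d$. It depends only on the set
$\{\sigma(1),\dots,\sigma(m)\}$, so the value $\gamma_L$ is attained by
each of the processes.
\end{proof}

\end{document}
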